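\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{test}[thm]{Test}

\def\L{\mathcal{L}}
\def\O{\mathcal{O}}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\m{\mathfrak{m}}
\def\rv{\mathrm{rv}}
\def\ac{\mathrm{ac}}
\def\aux{\mathrm{aux}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{\underline{#1}}\par\nopagebreak\smallskip}

\begin{document}

\title{Lifting Leading Terms in Valued Difference Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In equi-characteristic zero, $\sigma$-henselian valued difference fields
eliminate quantifiers relative to their leading terms. This was proved by
Koushik Pal \cite{P} for multiplicative automorphisms, and by Salih Durhan and
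G\"onen\c{c} Onay \cite{DO} for arbitrary ones. We give a short self-contained
proof, valid for arbitrary automorphisms. It uses neither pseudo-convergent
sequences nor maximal immediate extensions, and a single extension lemma
replaces the separate treatment of the residue field, the value group and the
immediate case.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field with a surjective valuation $v:K\to\Gamma\cup\{\infty\}$. We
write $\O$ for the valuation ring, $\m$ for its maximal ideal and $\pi:\O\to k$
for the residue map. The \textit{leading term} of $x\in K$ is the set
$$\rv(x):=x(1+\m),$$
and $RV$ is the set of all leading terms. If $K$ carries an automorphism
$\sigma$ with $\sigma(\O)=\O$, it is called a \textit{valued difference field}.
Such a $\sigma$ acts on $k$, on $RV$ and, preserving the order, on $\Gamma$. All
these actions are again written $\sigma$. Throughout, \textit{residue fields
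have characteristic zero}.

The model theory of these structures was first developed under restrictions on
the action on $\Gamma$. The isometric case is treated in \cite{S}, \cite{BMS},
\cite{AD}, and the contractive case in \cite{A}. Pal \cite{P} unified the two by
considering \textit{multiplicative} automorphisms, which act on $\Gamma$ as a
scalar $\rho$ from an ordered ring. His main theorem \cite[Theorem 10.4]{P} says
that in $\sigma$-henselian fields of this kind, with sorts $K$, $\Gamma$, $k$
and $RV$, every formula is equivalent to one without quantifiers over $K$.
Durhan and Onay \cite{DO} then removed the restriction on $\sigma$. There are
further extensions to analytic structure by Rideau \cite{Ri}, and to
endomorphisms by Ramello \cite{Ra}.

The proof in \cite{P} has several layers. One first shows that
$\sigma$-polynomials preserve pseudo-limits after the sequence has been
perturbed. A transfinite Newton approximation and an analogue of Kaplansky's
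theory \cite{K} then give the uniqueness of maximal immediate extensions.
Finally a partial isomorphism is extended by three different arguments, for the
residue field, the value group and immediate extensions. The simplest proof we
know in the literature, that of \cite{DO}, shortens the first layer and keeps
the others.

In this paper we prove the same theorem, for arbitrary $\sigma$, without these
layers (Theorem \ref{qe}). We fix an embedding of the whole of $RV$ and lift it
to $K$. Suppose it has been lifted on a subfield $E$, and let $a\notin E$. If the
Taylor expansion of $P(a)$ around some point of $E$ has no cancellation, then
$\rv(P(a))$ can be computed in $RV$. If this fails for some $P$, we take $P$ of
least complexity. One application of $\sigma$-henselianity moves $a$ to a zero of
$P$ without changing any $\rv(a-c)$, $c\in E$, and division by $P$ extends the
lift to $E(a,\ldots,\sigma^n(a))$, where $n$ is the order of $P$. The same
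argument for ordinary polynomials extends it further to a lift $g$ on all of $K$,
which need not commute with $\sigma$. However, $\sigma^{-1}g\sigma$ is also a
lift, and the field on which two lifts agree is relatively algebraically closed.
This takes care of the higher transforms of $a$.

Several ingredients come from earlier work. The definition of
$\sigma$-henselianity is Azgin's \cite{A}. Absence of cancellation is the
genericity of \cite{P} and the regularity of \cite{DO}, here with a movable
centre. For ordinary polynomials its failure is what Flenner
\cite[Section 3]{F} calls a collision. His result that collisions lie near zeros
of derivatives, in the tradition of Cohen \cite{C}, is the closest relative of
Lemma \ref{root}. Lemma \ref{rigid} is a valuative form of Thom's lemma, proved
with the same choice of index as that result, and we claim no novelty for it.
Division by a minimal polynomial is Kaplansky's device, as adapted in \cite{BMS}
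and \cite{AD}. Corollary \ref{pure} is a form of the embedding lemma of Basarab
\cite{B} and Kuhlmann \cite{Ku}, which we reprove. The passage from an embedding
theorem to relative quantifier elimination is standard; see \cite{Ri}. What
appears to be new is the single extension step for $\sigma$-polynomials, together
with the comparison of $g$ and $\sigma^{-1}g\sigma$.

The only result quoted in the proof of Theorem \ref{qe} is a textbook test for
quantifier elimination. After that theorem we recover the other results of
\cite{P} relative to $RV$, and then pass to the pair $(k,\Gamma)$. Statement
numbers in \cite{P} refer to the arXiv version of November 2010.

\bigskip
\section{Preliminaries}

For a subfield $E$ of $K$, put $E\{X\}:=E[X_0,X_1,\ldots]$. Its elements are the
\textit{$\sigma$-polynomials} over $E$, and they are evaluated by
$P(a):=P(a,\sigma(a),\sigma^2(a),\ldots)$. The \textit{order} of a non-constant
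$P$ is the largest $n$ such that $X_n$ occurs in it, and its \textit{complexity}
is $(n,\deg_{X_n}P,\deg P)$. Complexities are well-ordered lexicographically,
with the constants placed at the bottom.

The letters $I,J,L$ denote finitely supported sequences in $\N$. For
$I=(i_0,i_1,\ldots)$, $y\in K$ and $\gamma\in\Gamma$, let
$$y^I:=\prod_j\sigma^j(y)^{i_j},\qquad I\gamma:=\sum_j i_j\sigma^j(\gamma),\qquad
P_I:=\Big(\prod_j\frac{1}{i_j!}\frac{\partial^{i_j}}{\partial X_j^{i_j}}\Big)P.$$
We also write $P_{(j)}:=\partial P/\partial X_j$. If $v(y)=\gamma$, then
$v(y^I)=I\gamma$. For $I\neq0$, the map $\gamma\mapsto I\gamma$ is strictly
increasing, and $P_I$ has lower complexity than $P$ when $P$ is non-constant.
Taylor's formula reads
$$P(x+y)=\sum_I P_I(x)\,y^I.$$
Since $(P_J)_I$ is a positive integer multiple of $P_{J+I}$ and $k$ has
characteristic zero,
\begin{equation}\label{deriv}
v\big((P_J)_I(x)\big)=v\big(P_{J+I}(x)\big).
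\end{equation}

We have $\rv(x)=\rv(y)$ exactly when $x=y$ or $v(x-y)>v(y)$. The language
$\L_\rv$ of $RV$ consists of $0:=\rv(0)$, $1$, multiplication, inversion (fixing
$0$), $\sigma$, and for each $m$ the relation $\oplus(r_1,\ldots,r_m,r)$, which
holds if $y_1+\cdots+y_m\in r$ for some $y_i\in r_i$. If $x_1,\ldots,x_m\in K$
are not all zero, we say that their sum \textit{cancels} if
$v(x_1+\cdots+x_m)>\min_i v(x_i)$. The following fact is well known; compare
\cite[Section 2]{F}.

\begin{lem}\label{sum}
Let $x_1,\ldots,x_m\in K$ be not all zero, with sum $x$. The sum cancels if and
only if $\oplus(\rv(x_1),\ldots,\rv(x_m),0)$. If it does not cancel, then $\rv(x)$
is the only $r$ with $\oplus(\rv(x_1),\ldots,\rv(x_m),r)$.
\end{lem}
\begin{proof}
Let $\mu:=\min_i v(x_i)$. As each $y_i$ runs over $x_i(1+\m)$, the sum
$\sum_i y_i$ runs over the ball $\{y:v(y-x)>\mu\}$. This ball contains $0$ if
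$v(x)>\mu$, and equals $x(1+\m)$ if $v(x)=\mu$.
\end{proof}

\bigskip
\section{Regularity and the Hensel Condition}

We use the same notion of $\sigma$-henselianity as
\cite[Definitions 5.1 and 5.8]{P} and \cite{DO}. In the multiplicative case,
$I\gamma$ is the element written $|I|_\rho\cdot\gamma$ in \cite{P}.

\begin{defn}
$K$ is \textit{$\sigma$-henselian} if, whenever a non-constant $P\in K\{X\}$,
$a\in K$ and $\delta\in\Gamma$ satisfy
\begin{enumerate}
\item[(H1)] $v(P(a))=\min_j\big(v(P_{(j)}(a))+\sigma^j(\delta)\big)$,
\item[(H2)] $v(P_J(a))<v(P_{J+I}(a))+I\delta$ for all $I,J\neq0$ with $P_J\neq0$,
\end{enumerate}
there is $b\in K$ with $P(b)=0$ and $v(b-a)=\delta$.
\end{defn}

In the rest of this section, $E$ is any subfield of $K$ and $a\in K\setminus E$.
We put $v(a-E):=\{v(a-c):c\in E\}\subseteq\Gamma$.

\begin{defn}
A non-zero $P\in E\{X\}$ is \textit{regular at $a$} (over $E$) if for some
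$c\in E$ the sum
\begin{equation}\label{taylor}
P(a)=\sum_I P_I(c)\,(a-c)^I
\end{equation}
does not cancel. Otherwise it is \textit{singular at $a$}.
\end{defn}

The summands in \eqref{taylor} are not all zero, so $P(a)\neq0$ if $P$ is regular
at $a$. Non-zero constants are regular. By Lemma \ref{sum}, regularity depends on
$a$ only through the family $(\rv(a-c))_{c\in E}$.

\begin{lem}\label{crit}
A non-zero $P\in E\{X\}$ is regular at $a$ if and only if there is
$\gamma\in v(a-E)$ such that
$$v(P(a))\le v(P_I(a))+I\gamma\quad\mbox{for all }I.$$
These inequalities then hold for every larger $\gamma$ as well.
\end{lem}
\begin{proof}
Fix $c\in E$, and put $\gamma:=v(a-c)$ and
$w(x):=\min_I\big(v(P_I(x))+I\gamma\big)$. Expanding $P_J(a)$ around $c$ and using
\eqref{deriv}, we get $v(P_J(a))+J\gamma\ge w(c)$ for all $J$. So $w(a)\ge w(c)$,
and by symmetry $w(a)=w(c)$. The least value of a summand in \eqref{taylor} is
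$w(c)$. Hence that sum does not cancel if and only if $v(P(a))\le w(a)$. The last
assertion is clear.
\end{proof}

\begin{lem}\label{root}
Let $K$ be $\sigma$-henselian. Suppose $P\in E\{X\}$ is singular at $a$, and every
non-zero $P_J$ with $J\neq0$ is regular at $a$. Then there is $b\in K\setminus E$
such that $P(b)=0$ and $\rv(b-c)=\rv(a-c)$ for all $c\in E$.
\end{lem}
\begin{proof}
If $P(a)=0$, take $b=a$. So assume $P(a)\neq0$. As $P$ is non-constant, some
$P_{(j)}$ is non-zero, and the non-zero ones do not vanish at $a$. Thus we can
define
$$\delta:=\max_{j:\,P_{(j)}\neq0}\ \sigma^{-j}\big(v(P(a))-v(P_{(j)}(a))\big),$$
and (H1) holds. Only finitely many $P_J$ are non-zero. So by Lemma \ref{crit} and
\eqref{deriv}, there is $\gamma_0\in v(a-E)$ such that every $\gamma\ge\gamma_0$
satisfies
\begin{equation}\label{lower}
v(P_J(a))\le v(P_{J+I}(a))+I\gamma\quad\mbox{for all $J\neq0$ and all $I$.}
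\end{equation}
(If $P_J=0$, both sides are $\infty$.)

Let $\gamma\in v(a-E)$ with $\gamma\ge\gamma_0$. Since $P$ is singular, Lemma
\ref{crit} gives $L\neq0$ with $v(P_L(a))+L\gamma<v(P(a))$. Choose $j$ such that
the $j$-th entry of $L$ is positive. By \eqref{lower} and (H1),
$$v(P_{(j)}(a))+\sigma^j(\gamma)\le v(P_L(a))+L\gamma<v(P(a))\le
v(P_{(j)}(a))+\sigma^j(\delta).$$
Hence $\gamma<\delta$, and so $\delta$ exceeds every element of $v(a-E)$.

In particular $\delta>\gamma_0$. The left side of \eqref{lower} is finite when
$P_J\neq0$, so \eqref{lower} for $\gamma_0$ implies (H2). We obtain $b\in K$ with
$P(b)=0$ and $v(b-a)=\delta>v(a-c)$ for all $c\in E$. Then
$\rv(b-c)=\rv(a-c)\neq0$ for all $c\in E$.
\end{proof}

\begin{rmk}
This lemma is our only use of $\sigma$-henselianity. If $\Gamma=\{0\}$, the
inequality $\delta>\gamma_0$ is impossible, so $P(a)=0$ and the hypothesis is not
needed. Thus nothing changes if all trivially valued fields are counted as
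$\sigma$-henselian, as in \cite[Remark 5.11]{P}.
\end{rmk}

\bigskip
\section{Extending Lifts}

In this section and the next, $K$ and $K'$ are $\sigma$-henselian, $K'$ is
$|K|^+$-saturated, and $h:RV\to RV'$ is an $\L_\rv$-embedding. For $x\in K$ and
$x'\in K'$ we write
$$x\sim x'\quad\mbox{if}\quad h(\rv(x))=\rv(x').$$
This relation respects products, quotients and $\sigma^{\pm1}$, and if $x\sim x'$,
then $x=0$ exactly when $x'=0$. Lemma \ref{sum} gives the following rule for sums.
\begin{enumerate}
\item[(S)] Suppose $x_i\sim x_i'$ for $i=1,\ldots,m$, with the $x_i$ not all zero.
Then $\sum x_i$ cancels if and only if $\sum x_i'$ does. If they do not cancel,
then $\sum x_i\sim\sum x_i'$.
\end{enumerate}

\begin{defn}
A \textit{lift} is a field embedding $f:E\to K'$ of a subfield $E$ of $K$ such
that $x\sim f(x)$ for all $x\in E$. It is a \textit{$\sigma$-lift} if moreover
$\sigma(E)\subseteq E$ and $f\sigma=\sigma f$ on $E$.
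\end{defn}

Note that we do not require $\sigma(E)=E$. A ring homomorphism $f$ from a subring
of $K$ to $K'$ with $x\sim f(x)$ for all $x$ is injective, and extends to a lift on
the fraction field.

\begin{lem}\label{extend}
Let $f:E\to K'$ be a lift with $E\neq K$.
\begin{enumerate}
\item[(i)] $f$ extends to a lift on a strictly larger subfield.
\item[(ii)] If $f$ is a $\sigma$-lift, then there are $a\in K\setminus E$ and
$a'\in K'$ such that $\sigma^i(a)\mapsto\sigma^i(a')$ extends $f$ to a lift either
on $E(a,\sigma(a),\ldots)$, or on a field $E(a,\ldots,\sigma^n(a))$ with
$\sigma^n(a)$ algebraic over $E(\sigma^i(a):0\le i<n)$.
\end{enumerate}
\end{lem}
\begin{proof}
We prove both parts at once. Let $R:=E[X_0]$ for (i), and $R:=E\{X\}$ for (ii).
Write $Q^f$ for the result of applying $f$ to the coefficients of $Q\in R$. In
both cases $R$ is closed under $Q\mapsto Q_I$, and for $c\in E$ we have
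$Q(c)\in E$ and $f(Q(c))=Q^f(f(c))$. Take any $a\in K\setminus E$.

\step{Step I: Choosing $a'$}
We claim that some $a'\in K'$ satisfies
\begin{equation}\label{cut}
a-c\sim a'-f(c)\quad\mbox{for all }c\in E.
\end{equation}
By saturation it suffices to treat finitely many $c$. Among them let $c_0$
maximize $v(a-c)$, and choose $a'$ with $a-c_0\sim a'-f(c_0)$. For each of the
other $c$, the sum $a-c=(a-c_0)+(c_0-c)$ does not cancel, because both summands
have value at least $v(a-c)$. So (S) gives $a-c\sim a'-f(c)$, and the claim
follows. Note that \eqref{cut} forces $a'\notin f(E)$.

\step{Step II: Regular polynomials}
For non-zero $Q\in R$, all $c\in E$ and all $I$, \eqref{cut} gives
$$Q_I(c)\,(a-c)^I\sim Q^f_I(f(c))\,(a'-f(c))^I.$$
By (S), $Q$ is regular at $a$ over $E$ if and only if $Q^f$ is regular at $a'$
over $f(E)$, and in that case $Q(a)\sim Q^f(a')$. If every non-zero $Q\in R$ is
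regular at $a$, then $Q(a)\mapsto Q^f(a')$ defines the required lift, on $E(a)$ in
(i) and on $E(a,\sigma(a),\ldots)$ in (ii).

\step{Step III: A singular polynomial of least complexity}
Otherwise, let $P\in R$ be singular at $a$ and of least complexity. Lemma
\ref{root} applies to $P$ and $a$ over $E$. By Step II it also applies to $P^f$
and $a'$ over $f(E)$. Replace $a$ and $a'$ by the zeros that it provides. This
affects neither \eqref{cut} nor which polynomials are regular, and now
$$P(a)=0,\qquad P^f(a')=0.$$
Let $n$ be the order of $P$, and $A$ its leading coefficient as a polynomial in
$X_n$. Then $A$ has lower complexity than $P$, so it is regular and $A(a)\neq0$.
Thus $\sigma^n(a)$ is algebraic over $E(\sigma^i(a):0\le i<n)$. Given
$Q\in E[X_0,\ldots,X_n]$, division in this ring yields
$$A^mQ=BP+C,\qquad \deg_{X_n}C<\deg_{X_n}P,$$
for some $m\in\N$. By minimality, $C$ is zero or regular. Hence, by Step II,
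$$Q(a)=\frac{C(a)}{A(a)^m}\ \sim\ \frac{C^f(a')}{A^f(a')^m}=Q^f(a').$$
In particular $Q(a)=0$ if and only if $Q^f(a')=0$. So $Q(a)\mapsto Q^f(a')$ is well
defined, and gives a lift on $E(a,\ldots,\sigma^n(a))$.
\end{proof}

Part (i) and Zorn's lemma give:

\begin{cor}\label{pure}
Every lift extends to a lift on $K$.
\end{cor}

On algebraic elements there is no choice in this extension.

\begin{lem}\label{rigid}
If two lifts $g_1,g_2:K\to K'$ agree on a subfield $F$, then they agree on every
$u\in K$ that is algebraic over $F$.
\end{lem}
\begin{proof}
Let $q$ be the minimal polynomial of $u$ over $F$, and put $p:=q^{g_1}=q^{g_2}$,
$p_i:=p^{(i)}/i!$, $y:=g_1(u)$ and $z:=g_2(u)$. Then $p_i(y)$ and $p_i(z)$ are the
images of $q^{(i)}(u)/i!$ under two lifts, so $\rv(p_i(y))=\rv(p_i(z))$ for all $i$.

Suppose $\epsilon:=z-y\neq0$. Let $e$ be the largest index $i$ for which
$v(p_i(y)\epsilon^i)$ is minimal. Since $p(y)=0$, we have $e\ge1$. In
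$$p_{e-1}(z)-p_{e-1}(y)=\sum_{i\ge e}\binom{i}{e-1}p_i(y)\,\epsilon^{i-e+1},$$
the term with $i=e$ has strictly smaller value than the others. So the left side is
non-zero, of value $v(p_e(y)\epsilon)\le v(p_{e-1}(y))$. This contradicts
$\rv(p_{e-1}(y))=\rv(p_{e-1}(z))$.
\end{proof}

\bigskip
\section{The Embedding Theorem}

\begin{thm}[Embedding Theorem]\label{embed}
Let $K$ and $K'$ be $\sigma$-henselian, with $K'$ $|K|^+$-saturated, and let
$h:RV\to RV'$ be an $\L_\rv$-embedding. Then every $\sigma$-lift $f:E\to K'$
extends to a $\sigma$-lift on $K$.
\end{thm}
\begin{proof}
By Zorn's lemma it is enough to extend $f$ properly when $E\neq K$. Apply Lemma
\ref{extend}(ii). In its first alternative the extension is already a
$\sigma$-lift.

In the second, put $F:=E(\sigma^i(a):0\le i<n)$ and let $\widetilde F$ be the
relative algebraic closure of $F$ in $K$. Then $a\in\widetilde F$. Also
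$\sigma(F)\subseteq F(\sigma^n(a))\subseteq\widetilde F$, so
$\sigma(\widetilde F)\subseteq\widetilde F$. By Corollary \ref{pure}, the lift on
$F(\sigma^n(a))$ extends to a lift $g:K\to K'$. As $h$ commutes with $\sigma$, the
map $\sigma^{-1}g\sigma$ is a lift too. It agrees with $g$ on $E$, and on
$\sigma^i(a)$ for $i<n$, since both maps send this element to $\sigma^i(a')$. By
Lemma \ref{rigid}, they agree on $\widetilde F$. Hence the restriction of $g$ to
$\widetilde F$ is a $\sigma$-lift that properly extends $f$.
\end{proof}

\bigskip
\section{Quantifier Elimination and Completeness Relative to $RV$}

The language $\L_4$ has sorts $K$, $\Gamma$, $k$ and $RV$. It consists of the
language of difference rings on $K$ and on $k$, that of ordered groups with
$\sigma^{\pm1}$ and $\infty$ on $\Gamma$, the language $\L_\rv$, the natural maps
$k\to RV\to\Gamma\cup\{\infty\}$, and the maps $v$, $\rv$ and $\pi$ (extended by
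$0$ outside $\O$). Let $K^\aux$ be the reduct to the \textit{auxiliary} sorts
$\Gamma$, $k$, $RV$. Both $v$ and $\pi$ are composites of $\rv$ with maps definable
in $K^\aux$.

Moreover $K^\aux$ is interpretable in $RV$, uniformly and without parameters.
Indeed, $v(r)<v(r')$ is expressed by $r\neq0\wedge\oplus(r,r',r)$, and $k$ is the
set $\{0\}\cup\{r:v(r)=0\}$, on which $\oplus$ is the graph of addition.

We use the following standard criterion; see \cite[Section 4.3]{M}.

\begin{test}\label{test}
Let $T$ be a theory whose language has constants. Suppose that for all
$M,N\models T$ with $N$ $|M|^+$-saturated, every embedding of a substructure of $M$
into $N$ extends to an embedding of $M$ into $N$. Then $T$ eliminates quantifiers.
\end{test}

\begin{thm}\label{qe}
Let $T$ be the $\L_4$-theory of $\sigma$-henselian valued difference fields of
equi-characteristic zero. Every $\L_4$-formula is equivalent modulo $T$ to one
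without quantifiers over the field sort.
\end{thm}
\begin{proof}
Add a relation symbol for each formula in the language of $K^\aux$. It suffices to
verify Test \ref{test} for the resulting definitional expansion of $T$.

Let $K,K'\models T$ with $K'$ $|K|^+$-saturated, and consider an embedding of a
substructure of $K$ into $K'$. On the auxiliary sorts it is a partial elementary
map, which by saturation extends to an elementary embedding
$h:K^\aux\to(K')^\aux$. On the field sort it is a ring embedding $f$, defined on a
subring closed under $\sigma$, with $f\sigma=\sigma f$ and $x\sim f(x)$ for all
$x$. So $f$ extends to a $\sigma$-lift on the fraction field, and by Theorem
\ref{embed} to a $\sigma$-lift $g$ on $K$. The pair $(g,h)$ commutes with $\rv$,
hence with $v$ and $\pi$. It is therefore the required embedding.
\end{proof}

The theory of multiplicative $\sigma$-henselian fields extends $T$, so this proves
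\cite[Theorem 10.4]{P}. The proof is unchanged if the auxiliary sorts carry
additional structure.

We turn to the consequences. An equation $P=0$ can be written $\rv(P)=0$. So by
Theorem \ref{qe}, every formula in field variables $x$ and auxiliary variables $y$
is equivalent to one of the form
\begin{equation}\label{normal}
\theta\big(\rv(P_1(x)),\ldots,\rv(P_m(x)),y\big),
\end{equation}
where $\theta$ is a formula of $K^\aux$ and $P_1,\ldots,P_m$ are difference
polynomials over $\Z$. The next corollary contains \cite[10.1--10.3]{P}.

\begin{cor}\label{ake}
Let $K,K'\models T$.
\begin{enumerate}
\item[(i)] $K\equiv K'$ if and only if $RV\equiv RV'$.
\item[(ii)] If $K$ is a substructure of $K'$ and $RV\preccurlyeq RV'$, then
$K\preccurlyeq K'$.
\item[(iii)] $K$ is decidable if and only if $RV$ is.
\end{enumerate}
\end{cor}
\begin{proof}
Part (ii) follows from \eqref{normal} and the interpretation of $K^\aux$ in $RV$.
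So does (i), since in a sentence $P_1,\ldots,P_m$ are integers, and $\rv(n)$ is the
image of $n\in k$. By (i), the theory of $K$ is axiomatized by the theory of $RV$
together with the recursive axioms of $T$. This gives (iii).
\end{proof}

The embedding theorem in \cite[Theorem 9.5]{P} bounds the residue field and the
value group of the base field, but not its cardinality. We check that this form
also follows. Let $K,K'\models T$, and let $E\subseteq K$ and $E'\subseteq K'$ be
subfields closed under $\sigma^{\pm1}$. An isomorphism $\psi:E\to E'$ of valued
difference fields is \textit{admissible} if it induces a partial elementary map
from $RV$ to $RV'$. Write $E\langle a\rangle:=E(\sigma^i(a):i\in\Z)$.

\begin{cor}\label{small}
Let $\kappa$ be infinite, let $K'$ be $\kappa^+$-saturated, and suppose the residue
field and the value group of $E$ have size at most $\kappa$. Then for each
$a\in K$, every admissible $\psi:E\to E'$ extends to an admissible isomorphism
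$E\langle a\rangle\to E'\langle b\rangle$ sending $a$ to some $b\in K'$.
\end{cor}
\begin{proof}
Put $F:=E\langle a\rangle$. The transcendence degree of $F$ over $E$ is countable,
and it bounds both the transcendence degree of the residue field extension and the
rational rank of $v(F^\times)/v(E^\times)$ \cite[Section 3.4]{EP}. So
$|\rv(F)|\le\kappa$.

Choose an $E$-basis $e_0,e_1,\ldots$ of $V:=E[\sigma^i(a):i\in\Z]$, possibly
finite, consisting of monomials in the $\sigma^i(a)$. Let $V_n$ be the span of the
$e_i$ with $i<n$, and choose $S_n\subseteq V_n$ of size at most $\kappa$ with
$v(e_n-S_n)=v(e_n-V_n)$. Take $D\subseteq E$ of size at most $\kappa$, with
$\rv(D)=\rv(E)$, containing the coordinates of all monomials and of all elements of
the $S_n$. By \eqref{normal}, $\psi$ is a partial elementary map from $K$ to $K'$.
By saturation, $\psi|_D$ extends to an elementary map on $D\cup\{a\}\cup\rv(F)$.
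Let $b$ be the image of $a$, and define $\sim$ on $F\times K'$ by means of the
restriction $h$ of this map to $\rv(F)$. Rule (S) still holds.

Let $g:V\to K'$ be the $\psi$-semilinear map sending each $e_n$ to the
corresponding monomial in the $\sigma^i(b)$. By the choice of $D$, it acts in this
way on every monomial, so it is a homomorphism of difference rings extending
$\psi$. The choice of $D$ also gives $x\sim g(x)$ for $x\in E$ and for
$x\in e_n-S_n$. Suppose $x\sim g(x)$ holds on $V_n$. Given $c\in V_n$, choose
$d\in S_n$ with $v(e_n-d)=v(e_n-c)$. The sum $e_n-c=(e_n-d)+(d-c)$ does not cancel,
so $e_n-c\sim g(e_n-c)$. Multiplying by scalars, we get $x\sim g(x)$ on $V_{n+1}$,
and by induction on all of $V$. Hence $g$ extends to an isomorphism
$F\to E'\langle b\rangle$ inducing $h$, which is admissible.
\end{proof}

\bigskip
\section{Quantifier Elimination and Completeness Relative to $(k,\Gamma)$}

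Let $\L_3$ be $\L_4$ without the sort $RV$. An \textit{angular component} is a
homomorphism $\ac:K^\times\to k^\times$ that agrees with $\pi$ on $\O^\times$ and
commutes with $\sigma$. A \textit{cross-section} is a homomorphism
$s:\Gamma\to K^\times$ that commutes with $\sigma$ and satisfies
$v(s(\gamma))=\gamma$. We put $\ac(0):=0$ and $s(\infty):=0$. A cross-section gives
the angular component $\ac(x):=\pi\big(x\,s(-v(x))\big)$.

\begin{thm}\label{three}
The theory of $\sigma$-henselian valued difference fields of equi-characteristic
zero with an angular component eliminates field quantifiers in $\L_3\cup\{\ac\}$.
The same holds with a cross-section in $\L_3\cup\{s\}$. In both languages,
Corollary \ref{ake} holds with the pair of structures $k$ and $\Gamma$ in place of
$RV$.
\end{thm}
\begin{proof}
Add relation symbols for the formulas of $k$ and for those of $\Gamma$. As in
Theorem \ref{qe}, start from an embedding of a substructure, and extend its
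auxiliary parts to elementary embeddings $h_k:k\to k'$ and
$h_\Gamma:\Gamma\to\Gamma'$.

The pair $(\ac,v)$ identifies $RV\setminus\{0\}$ with $k^\times\times\Gamma$, as a
group with an automorphism. For $r_i=(\alpha_i,\gamma_i)$, put
$\mu:=\min_i\gamma_i$ and $\alpha:=\sum_{\gamma_i=\mu}\alpha_i$. By the proof of
Lemma \ref{sum}, $\oplus(r_1,\ldots,r_m,r)$ says that $r=(\alpha,\mu)$ if
$\alpha\neq0$, and that $v(r)>\mu$ if $\alpha=0$. So $h:=h_k\times h_\Gamma$ is an
$\L_\rv$-embedding. The field part of the given embedding extends to a
$\sigma$-lift $f$ on the fraction field $E$. Theorem \ref{embed} extends $f$ to
$K$, and the result commutes with $v$ and $\ac$, hence with $\pi$.

With a cross-section, we enlarge $E$ before applying Theorem \ref{embed}. The
value sort of the substructure is $\Delta:=v(E^\times)$, and $fs=sh_\Gamma$ on
$\Delta$. Each element of the ring $E[s(\Gamma)]$ is a finite sum
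$\sum c_\gamma s(\gamma)$, with $c_\gamma\in E$ and $\gamma$ in a fixed set of
representatives of $\Gamma/\Delta$. The non-zero summands have distinct values, so
this expression is unique and does not cancel. Send it to
$\sum f(c_\gamma)s(h_\Gamma(\gamma))$. This map takes $c\,s(\gamma)$ to
$f(c)s(h_\Gamma(\gamma))$ for all $c\in E$ and $\gamma\in\Gamma$, so it is a ring
homomorphism commuting with $\sigma$ and $s$. By (S), it extends to a $\sigma$-lift
on $E(s(\Gamma))$.

Thus Test \ref{test} applies in both cases. Closed terms denote only integers and
$\infty$, so quantifier-free sentences are decided by the theories of $k$ and
$\Gamma$. An inclusion that is elementary on $k$ and $\Gamma$ is an embedding for
the enlarged language. The analogue of Corollary \ref{ake} follows.
\end{proof}

In particular, $k\equiv k'$ and $\Gamma\equiv\Gamma'$ imply $K\equiv_{\L_3}K'$ for
$\sigma$-henselian fields that have elementary extensions with a cross-section. In
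the 2010 version of \cite{P}, Theorems 11.10 and 11.13 assert relative completeness
and quantifier elimination in $\L_3$ alone, with no additional hypothesis when
$\rho$ is transcendental. The following example shows that some hypothesis is
needed, which is why Theorem \ref{three} mentions $\ac$ or $s$.

\begin{example}
Call a difference field \textit{linear difference closed} if every operator
$\sum_i\alpha_i\sigma^i$ over it, with the $\alpha_i$ not all zero, is surjective.
For this example only, we use that a maximally complete valued difference field of
equi-characteristic zero with multiplicative $\sigma$ and linear difference closed
residue field is $\sigma$-henselian \cite[Corollary 5.9]{P}.

Let $k_0$ be linear difference closed of characteristic zero, and let $\sigma$ act
on $k:=k_0((z))$ coefficientwise. Solving for one coefficient at a time shows that
$k$ is linear difference closed. Fix a transcendental real $\rho>1$, and put
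$$\Gamma:=\{p(\rho):p\in\Z[Y,Y^{-1}],\ p(1)\mbox{ even}\}\subseteq\R,\qquad
\chi(p(\rho)):=z^{p(1)/2}.$$
Then $\chi:\Gamma\to k^\times$ is a homomorphism, and the Hahn field
$k((t^\Gamma))$ has the automorphisms
$$\sigma_i\Big(\sum_\gamma a_\gamma t^\gamma\Big):=
\sum_\gamma\sigma(a_\gamma)\chi(\gamma)^i\,t^{\rho\gamma}\qquad(i=0,1).$$
Both structures are multiplicative and $\sigma$-henselian. They induce the same
automorphisms of $k$ and $\Gamma$, so they satisfy the same $\L_3$-sentences
without field quantifiers. Now consider the sentence
$$\forall\gamma\in\Gamma\,\Big(\sigma(\gamma)-\gamma\in2\Gamma\ \to\
\exists x\,\exists y\,\big(v(x)=\gamma\wedge\sigma(x)=xy^2\big)\Big).$$
It holds for $\sigma_0$, with $x=t^\gamma$. It fails for $\sigma_1$ at $\gamma=2$.
Indeed $2\rho-2\in2\Gamma$, but if $x$ has leading monomial $ut^2$, then
$\sigma_1(x)/x$ has leading coefficient $z\sigma(u)/u$. This has $z$-adic order
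$1$, so it is not a square in $k$.
\end{example}

\end{document}
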